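\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde O}
\newcommand{\tTheta}{\widetilde\Theta}

\title{Optimal Regret for Jointly Private Linear Contextual Bandits Under Continual Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear contextual bandit algorithm serves $T$ users in turn. Each user brings at most $K$ actions in $\mathbb R^d$, receives one of them and reports a noisy linear reward. Joint differential privacy requires that the actions given to everybody else reveal little about a user's actions and rewards. For adversarial action sets, the best known privacy cost in the regret is $d^{3/4}\sqrt{T/\eps}$, while the known lower bound is $d/\eps$. Azize and Basu posed this gap as an open problem at COLT 2024.

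We close the gap for action sets chosen by an oblivious adversary. Let $\kappa=\min\{d,\lfloor\log_2K\rfloor\}$. We give an $(\eps,\delta)$-jointly private algorithm with regret $\tO(\sqrt{\kappa dT}+d/\eps)$. For $T\ge d^2+d^{3/2}/\eps$ and $\delta\le\eps$ this is optimal up to factors polylogarithmic in $dT/\delta$, for every $K$, including infinite action sets. We also show that if a reward must stay private from an observer who sees the user's own action, then the optimal privacy cost rises to $\tTheta(\sqrt\kappa\,d/\eps)$.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS} limits how much the output of an algorithm can depend on one person's data. Under \emph{continual observation}~\cite{DNPR,CSS}, data arrives over time and the limit applies to the whole sequence of outputs. A recommender system is a natural example, since what it learns from one user affects all later recommendations. A useful recommendation must depend on the person who receives it. The standard requirement is therefore \emph{joint} differential privacy~\cite{KPRU,SS}, which protects each user from the recommendations made to all the others.

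In this paper, we study jointly private algorithms for \emph{linear contextual bandits}. User $t$ presents a set $X_t$ of at most $K$ vectors in the unit ball of $\mathbb R^d$. The algorithm picks $x_t\in X_t$ and observes a reward with mean $\ip{\theta}{x_t}$, where $\theta$ is unknown. Its \emph{regret} is the expected reward that it loses by not knowing $\theta$.

Shariff and Sheffet~\cite{SS} gave an algorithm with regret $\tO(d\sqrt T+d^{3/4}\sqrt{T/\eps})$. The known lower bound is $\Omega(\sqrt{dT\log K}+d/(\eps+\delta))$~\cite{HZZ}. Azize and Basu~\cite{AB} asked for the true complexity. Chen et al.~\cite{CLRS} showed that the cost of privacy is additive if the sets $X_t$ are independent and identically distributed. To our knowledge, the bound of~\cite{SS} has remained the best one for arbitrary sequences of sets. Table~\ref{tab} summarizes the situation. Throughout, $\kappa=\min\{d,\lfloor\log_2K\rfloor\}$, and $\tO$ hides only powers of $\log(dT/\delta)$.

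\begin{table}[ht]
\centering
\caption{Regret under $(\eps,\delta)$-privacy. The lower bounds assume $T\ge d^2+d^{3/2}/\eps$ and $\delta\le\eps^2$.}
\label{tab}
\smallskip
\begin{tabular}{llll}
\toprule
Privacy & Action sets & Regret & Source\\
\midrule
joint & adaptive & $\tO(d\sqrt T+d^{3/4}\sqrt{T/\eps})$ & \cite{SS}\\
joint & i.i.d. & $\mathrm{poly}(d)\cdot\tO(\sqrt T+1/\eps)$ & \cite{CLRS}\\
\midrule
joint & oblivious & $\tTheta(\sqrt{\kappa dT}+d/\eps)$ & Theorem~\ref{thm:intro1}\\
strong & oblivious & $\tTheta(\sqrt{\kappa dT}+\sqrt\kappa\,d/\eps)$ & Theorem~\ref{thm:intro2}\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Joint privacy.} Our main result is that the known lower bound is tight.

\begin{theorem}[see Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:intro1}
Let $\eps,\delta\in(0,1]$. There is an $(\eps,\delta)$-jointly private algorithm with regret $\tO(\sqrt{\kappa dT}+d/\eps)$ on every fixed sequence of action sets. If $T\ge d^2+d^{3/2}/\eps$ and $\delta\le\eps$, every such algorithm has regret $\Omega(\sqrt{\kappa dT}+d/\eps)$ on some instance.
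\end{theorem}

Thus, up to logarithms, privacy is free as soon as $\eps\ge\sqrt{d/(\kappa T)}$.

\textbf{Strong privacy.} Joint privacy assumes that the observer does not see the protected user's own action. We call an algorithm \emph{strongly private} if it is jointly private and also hides each user's rewards from an observer who sees all actions. For large action sets this costs more.

\begin{theorem}[see Theorem~\ref{thm:strong}]\label{thm:intro2}
If $T\ge d^2+d^{3/2}/\eps$ and $0<\delta\le\eps^2$, the optimal regret of $(\eps,\delta)$-strongly private algorithms is $\tTheta(\sqrt{\kappa dT}+\sqrt\kappa\,d/\eps)$.
\end{theorem}

Privacy holds for all inputs. Unlike that of~\cite{SS}, our regret analysis requires that the action sets do not depend on the algorithm's earlier choices. We do not treat $\delta=0$, and we have not optimized logarithmic factors.

\medskip
\textbf{\textsf{Technical contribution.}}
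\textbf{Monotone information.} We build on the approach of Fichtenberger, Henzinger and Ost~\cite{FHO} to private dynamic graph algorithms. They follow a monotone function up to a multiplicative error, using the sparse vector technique to find the few times at which it has grown by a fixed factor. They also sum \emph{difference sequences}~\cite{Song} of bounded total sensitivity with the binary mechanism.

In a bandit problem the monotone object is the information matrix $W$, which grows in the positive semidefinite order. We maintain a public matrix $H$ within a constant factor of $W$. The sparse vector technique triggers an update only after $\det W$ has grown by a constant factor, which happens $O(d\log T)$ times. Users scale their contributions by $H$, and the binary mechanism sums the differences of $W$ with noise shaped like $H$. Monotonicity is then used twice. Old contributions are small compared with later noise, which gives privacy. Old noise is small compared with the present $W$, which gives accuracy.

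\textbf{The dimension.} A Gaussian matrix has norm about $\sqrt d$ times the size of an entry, which suggests a privacy cost of $d^{3/2}/\eps$. To avoid this, we let a user explore at random and contribute the \emph{expected} information matrix. Suppose we want accuracy $\gamma$. If the user's set has $r=\gamma^2d$ unexplored directions, spreading the exploration over them lowers the Frobenius norm of the contribution by a factor $\sqrt r$, which is enough. If it has fewer, the user explores with proportionally smaller probability. Many rounds then pass before these directions are known. In the meantime we predict them with a second, heavily regularized estimator. Its mistakes are paid for by another monotone function, a quadratic form of $\theta$ in an inverse information matrix.

\textbf{Large action sets.} Maximizing a noisy estimate over $K$ actions can amplify the noise by $\sqrt{\log K}$. We choose the exploration so that this happens only when it spreads over many directions. In that case a user's reward contribution has a small \emph{mean}, whatever the rewards are. The user's random choice is hidden, so to first order only this mean affects privacy. Theorem~\ref{thm:intro2} shows that hiding the choice is necessary.

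\medskip
\textbf{\textsf{Related Work.}} Noisy information matrices were introduced to private bandits in~\cite{SS}. Private preconditioning appears in the work of Kamath et al.~\cite{KLSU}. Closest to our use of it is the reweighted regression of Chen et al.~\cite{CLRS}, which is designed for i.i.d.\ data. Hanna et al.~\cite{HGFD} study linear bandits with public actions, and Attias et al.~\cite{ALRMS} study private stochastic contextual bandits through regression oracles. Multiplicative error under continual observation has been developed further in~\cite{AHSS,ACS}.

We use several known techniques. Elimination by levels is due to Auer~\cite{Auer} (see also~\cite{CLRSch}), and updating when a determinant grows is from~\cite{APS}. Our exploration design interpolates between the log-determinant design~\cite{KW} and a trace-norm design related to the ellipsoids used for private linear queries~\cite{NTZ}. Hidden random choices are known to amplify privacy~\cite{BKMTT,FS}. The lower bound for strong privacy combines the van Trees inequality~\cite{GL} with a score bound in the spirit of~\cite{CWZ}.

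\section{Preliminaries}

\subsection{Linear Contextual Bandits}

We write $\|\cdot\|$ for the Euclidean and the operator norm, $\|v\|_A^2=v^\top Av$, and $\preceq$ for the positive semidefinite order.

An \emph{input} is a sequence of $T\ge2$ users. User $t$ has a nonempty set $X_t$ of at most $K$ vectors of norm at most $1$, where $2\le K\le\infty$, and a \emph{reward table} $y_t\colon X_t\to[-1,1]$. In round $t$ the algorithm sees $X_t$, plays $x_t\in X_t$ and sees only $y_t(x_t)$.

An \emph{instance} consists of fixed sets $X_1,\dots,X_T$, a vector $\theta$ with $\|\theta\|\le1$, and independent random tables with $\E\,y_t(x)=\ip\theta x$. The \emph{gap} of $x\in X_t$ is $\sup_{x'\in X_t}\ip\theta{x'-x}$. The \emph{regret} is the expected sum of the gaps of $x_1,\dots,x_T$.

We assume $\eps,\delta\in(0,1]$ and put $L=\lceil\log_2(8dT/\delta)\rceil$.

\subsection{Differential Privacy}

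Two random variables $Y,Y'$ are \emph{$(\eps,\delta)$-close} if $\Pr[Y\in O]\le e^\eps\Pr[Y'\in O]+\delta$ for all events $O$, and vice versa.

\begin{definition}
An algorithm is \emph{$(\eps,\delta)$-jointly private} if, for any two inputs that differ only in user $t$, the resulting sequences $(x_u)_{u\ne t}$ are $(\eps,\delta)$-close. It is \emph{$(\eps,\delta)$-strongly private} if, in addition, the full sequences $(x_1,\dots,x_T)$ are $(\eps,\delta)$-close whenever the inputs differ only in one reward table.
\end{definition}

We use post-processing and basic composition, as well as the following standard fact. Suppose that vectors are released one after another with independent standard Gaussian noise. Suppose also that, for every history, the squared distances between their means under two inputs sum to at most $\Gamma^2$. Then the log-likelihood ratio is at most
\begin{equation}\label{eq:gauss}
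\Gamma^2/2+\Gamma\sqrt{2L}
\end{equation}
with probability at least $1-e^{-L}$.

For a hidden random shift, the mean of the shift matters more than its length.

\begin{lemma}\label{lem:mix}
Let $Z$ be a random vector with $\|\E Z\|\le\rho_1$ and $\|Z\|\le\rho_2$, where $\rho_2^2L\le1$. Let $g$ be an independent standard Gaussian vector. Then $Z+g$ and $g$ are $(\eps',2e^{-L})$-close for $\eps'=\rho_1\sqrt{2L}+31\rho_2^2L$.
\end{lemma}

\begin{proof}
The density ratio of $Z+g$ to $g$ at a point $o$ is $\Lambda(o)=\E_Z\exp(\ip Zo-\|Z\|^2/2)$. By Jensen's inequality, $\ln\Lambda(g)\ge\ip{\E Z}g-\rho_2^2/2$. This is at least $-\eps'$ with probability at least $1-e^{-L}$.

For the other direction let $Z'$ be an independent copy of $Z$. Then
\[
\Lambda(Z'+g)\le e^{\rho_2^2}\bigl(1+\ip{\E Z}g+F(g)\bigr),\qquad F(g)=\E_Z\bigl[e^{\ip Zg}-1-\ip Zg\bigr].
\]
Let $\|\cdot\|_{(p)}$ denote the $p$-th moment norm and let $\omega$ be a standard normal variable. We have $0\le e^u-1-u\le u^2e^{|u|}/2$. The inequalities of Minkowski and Cauchy--Schwarz therefore give
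\[
\|F(g)\|_{(L)}\le\tfrac12\rho_2^2\,\|\omega^2\|_{(2L)}\,\|e^{\rho_2|\omega|}\|_{(2L)}\le\tfrac12\rho_2^2\cdot4L\cdot2e .
\]
By Markov's inequality, $F(g)\le4e^2\rho_2^2L\le30\rho_2^2L$ except with probability $e^{-L}$. Also $\ip{\E Z}g\le\rho_1\sqrt{2L}$ except with probability $e^{-L}$. When both hold, $\ln\Lambda(Z'+g)\le\eps'$.
\end{proof}

\subsection{Counting Mechanisms}

The binary mechanism~\cite{DNPR,CSS} releases a noisy partial sum, or \emph{p-sum}, for each dyadic interval in $\{1,\dots,T\}$. There are at most $2T$ such intervals, and each index lies in at most $L$ of them. Each prefix $\{1,\dots,k\}$ has a fixed partition $\mathcal D(k)$ into at most $L$ dyadic intervals.

A \emph{Gaussian matrix} is a $d\times d$ matrix $G$ with independent standard normal entries. It is not symmetrized. We call $G$ \emph{tame} if $\|G\|\le6\sqrt{dL}$. By the standard bound $\Pr[\|G\|>2\sqrt d+u]\le e^{-u^2/2}$, it is tame except with probability $e^{-8L}$.

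\subsection{Sparse Vector Technique}

A \emph{threshold test} with threshold $n$ draws $\zeta_0\sim\mathrm{Lap}(12/\eps)$. It then receives queries $q_1,q_2,\dots$ and stops at the first $u$ with $q_u+\zeta_u\ge n+\zeta_0$, where the $\zeta_u\sim\mathrm{Lap}(12/\eps)$ are independent.

\begin{lemma}[\cite{LSL}]\label{lem:svt}
If every query changes by at most $1$, the probability of each outcome of a threshold test changes by a factor of at most $e^{\eps/4}$.
\end{lemma}

\section{Mechanisms Based on Monotone Information}

In this section we construct a \emph{predictor} for a given accuracy $\gamma$. It receives action sets and estimates the mean reward of every action. We show that it explores or errs in only $\tO(d\log K/\gamma^2+d/(\gamma\eps))$ rounds. Privacy is proved in Section~\ref{sec:upper}.

\subsection{Exploration Designs}

The next lemma provides exploration weights $\mu$, the vectors $\psi^{(i)}(x)$ by which rewards will be multiplied, and a splitting of each action between our two estimators. We write $|\mu|=\sum_x\mu(x)$.

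\begin{lemma}\label{lem:design}
Let $X$ be a finite subset of the unit ball, $H\succ0$ and $0<s\le1$. Put $S^{(1)}=H$ and $S^{(2)}=H+I$. There are weights $\mu(x)\ge0$ and vectors $\psi^{(i)}(x)$, $z^{(i)}(x)$, $z^\circ(x)$ with $x=z^{(1)}(x)+z^{(2)}(x)$ such that the matrices $A^{(i)}=\sum_x\mu(x)\psi^{(i)}(x)x^\top$ are symmetric and the following holds. Statements without a superscript hold for both $i=1,2$.
\begin{enumerate}
\item[(a)] $0\preceq A^{(1)}\preceq A^{(2)}$, $\ \tr(H^{-1}A^{(1)})=|\mu|$ and $\tr A^{(1)}\le|\mu|/s$. Moreover, $A\preceq2S$ and $\tr(S^{-1}A)\le2|\mu|$.
\item[(b)] $\|\psi(x)\|_{S^{-1}}\le2/\sqrt s$. The matrix $\sum_x\mu(x)\psi(x)\psi(x)^\top$ is at most $4S$ and at most $2A/s$.
\item[(c)] $\|z^{(i)}(x)\|_{(S^{(i)})^{-1}}\le3$ and $\|z^\circ(x)\|_{H^{-1}}\le\sqrt s$. For all $v\in\mathbb R^d$,
\[
|\ip{z^{(1)}(x)-z^\circ(x)}v|\le\|v\|_{A^{(1)}},\qquad|\ip{z^{(2)}(x)}v|\le4\|v\|_{A^{(2)}} .
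\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_x=H^{-1/2}x$ and $Q=\sum_x\mu(x)u_xu_x^\top$. Choose $\mu\ge0$ to maximize the concave function
\[
\tr\varphi(Q)-|\mu|,\qquad\text{where }\varphi(q)=\int_0^q\frac{d\xi}{s+\sqrt\xi+\xi}.
\]
A maximizer exists because $\varphi$ grows logarithmically; for definiteness take the one of least Euclidean norm. Put $M=sI+Q^{1/2}+Q$, which commutes with $Q$. The gradient of $\tr\varphi$ at $Q$ is $M^{-1}$. Optimality thus gives
\begin{equation}\label{eq:kkt}
u_x^\top M^{-1}u_x\le1\quad\text{for all }x\in X,
\end{equation}
with equality if $\mu(x)>0$. In particular $\tr(M^{-1}Q)=|\mu|$. Define
\begin{align*}
\psi^{(1)}(x)&=H^{1/2}M^{-1}u_x,& z^\circ(x)&=sH^{1/2}M^{-1}u_x,\\
z^{(1)}(x)&=H^{1/2}(sI+Q^{1/2})M^{-1}u_x,& z^{(2)}(x)&=H^{1/2}QM^{-1}u_x .
\end{align*}
Then $A^{(1)}=H^{1/2}QM^{-1}H^{1/2}$. Since $QM^{-1}$ is at most $I$ and at most $Q/s$, we have $A^{(1)}\preceq H$ and $A^{(1)}\preceq R/s$, where $R=\sum_x\mu(x)xx^\top$ has trace at most $|\mu|$. Next, $\sum\mu\,\psi^{(1)}\psi^{(1)\top}=H^{1/2}QM^{-2}H^{1/2}$. This is at most $H$ because $M\succeq Q^{1/2}$, and at most $A^{(1)}/s$ because $M\succeq sI$. By~\eqref{eq:kkt}, $\|\psi^{(1)}(x)\|_{H^{-1}}^2\le1/s$.

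Now let $S=H+I$, $\psi'(x)=S(S+R)^{-1}x$ and $\psi^{(2)}=\psi^{(1)}+\psi'$. Then $A^{(2)}=A^{(1)}+A'$, where
\[
A'=S(S+R)^{-1}R=S^{1/2}Q'(I+Q')^{-1}S^{1/2},\qquad Q'=S^{-1/2}RS^{-1/2}.
\]
From this we read off $0\preceq\sum\mu\,\psi'\psi'^\top\preceq A'\preceq S$ and $\tr(S^{-1}A')\le|\mu|$. Also $\|\psi'(x)\|_{S^{-1}}\le1$. Together with $(v+w)(v+w)^\top\preceq2vv^\top+2ww^\top$, this proves (a) and (b).

For (c), use~\eqref{eq:kkt} and $(sI+Q^{1/2})^2\preceq2M$ to get $\|z^{(1)}(x)\|_{H^{-1}}\le\sqrt2$. Hence $\|z^{(2)}(x)\|_{S^{-1}}\le1+\sqrt2$. In the same way, $s^2I\preceq sM$ gives the bound on $z^\circ$. Cauchy--Schwarz and~\eqref{eq:kkt} give the bound on $z^{(1)}-z^\circ$. Since $Q^2M^{-1}\preceq Q$, they also give $|\ip{z^{(2)}(x)}v|\le\|v\|_R$.

Finally, split $v$ into $v_1=(S+R)^{-1}Rv$ and $v_2=(S+R)^{-1}Sv$. Then $Sv_1=Rv_2=A'v$, so $\|v_1\|_S^2+\|v_2\|_R^2=\|v\|_{A'}^2$. Therefore
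\[
|\ip{z^{(2)}(x)}v|\le3\|v_1\|_S+\|v_2\|_R\le\sqrt{10}\,\|v\|_{A'}\le4\|v\|_{A^{(2)}}.\qedhere
\]
\end{proof}

By (b) and Cauchy--Schwarz, every function $y\colon X\to\mathbb R$ satisfies
\begin{equation}\label{eq:bessel}
\Bigl\|\sum_x\mu(x)\psi(x)y(x)\Bigr\|_{S^{-1}}^2\le4\sum_x\mu(x)y(x)^2 .
\end{equation}

\subsection{Prediction via Counting Mechanisms}

Let $K$ be finite and $1/(2T)\le\gamma\le1$. For a sufficiently large absolute constant $C_0$, put
\begin{gather*}
\ell=\ln K+10L,\qquad r=\gamma^2d,\qquad s=\min\{1,r/\ell\},\\
n=\frac\ell{\gamma^2}+\frac{C_0L^3}{\gamma\eps},\qquad\nu=\frac\gamma{\sqrt{s\ell}},\qquad\sigma=\frac1{1000\sqrt{dL^3}} .
\end{gather*}
Here $n$ is roughly the number of explorations per direction, while $\nu$ and $\sigma$ are noise scales. We have
\begin{equation}\label{eq:par}
d^{-1/2}\le\nu\le1\qquad\text{and}\qquad1/(ns)\le\nu^2 .
\end{equation}
For $S\succ0$ let $\bar S=(S^{-1}+I)^{-1}$, so that $\bar S\preceq S$ and $\bar S\preceq I$.

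The predictor works in \emph{epochs} $k=1,2,\dots$. During epoch $k$ it uses a matrix $H_k$ and two estimates $\hat\theta^{(1)}_{k-1},\hat\theta^{(2)}_{k-1}$, with regularizers $\lambda^{(1)}=\gamma^2$ and $\lambda^{(2)}=1$. We put $S_k^{(1)}=H_k$ and $S_k^{(2)}=H_k+I$. A superscript $(0)$ denotes a duplicate of the object with superscript $(1)$ that receives independent noise. Only this duplicate is used to compute $H_k$.

\begin{algo}[Predictor]\label{alg:pred}
Start with $H_1=\gamma^2I$ and $\hat\theta^{(1)}_0=\hat\theta^{(2)}_0=0$. Each epoch has a new threshold test with threshold $n$. In epoch $k$ the operations are as follows.

\smallskip\noindent\textsc{Predict}$(X)$. Apply Lemma~\ref{lem:design} to $(X,H_k,s)$ and return the values
\[
f(x)=\ip{z^{(1)}(x)}{\hat\theta^{(1)}_{k-1}}+\ip{z^{(2)}(x)}{\hat\theta^{(2)}_{k-1}},\qquad x\in X.
\]
The state does not change.

\smallskip\noindent\textsc{Train}$(X_t)$.
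\begin{enumerate}
\item Apply Lemma~\ref{lem:design} to $(X_t,H_k,s)$. Put $m_t=\max\{r,|\mu_t|\}$ and $p_t=|\mu_t|/m_t$.
\item With probability $p_t$, \emph{explore} by playing $x_t\sim\mu_t/|\mu_t|$. Otherwise \emph{pass}.
\item Record $\Delta W_t^{(i)}=A_t^{(i)}/(nm_t)$. Record $\Delta b_t^{(i)}=\psi_t^{(i)}(x_t)y_t(x_t)/n$ after exploring, and $\Delta b_t^{(i)}=0$ after passing.
\item Give the test the \emph{mass} of the epoch, which is the sum of its values $p_t$ so far. If the test stops, call \textsc{Update}.
\end{enumerate}

\noindent\textsc{Update}.
\begin{enumerate}
\item For each dyadic interval $D$ of epochs that ends at $k$, put $S_D^{(i)}=S_k^{(i)}$. Using fresh Gaussian matrices $G$ and standard Gaussian vectors $g$, publish the p-sums
\begin{align*}
&\textstyle\sum_{t\in D}\Delta W_t^{(i)}+\sigma\,(S_D^{(i)})^{1/2}\,G^{(i)}_D\,(\bar S_D^{(i)})^{1/2}&&(i=0,1,2),\\
&\textstyle\sum_{t\in D}\Delta b_t^{(i)}+\nu L^{-1/2}(S_D^{(i)})^{1/2}g^{(i)}_D&&(i=1,2).\end{align*}
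Here $t\in D$ ranges over the training rounds in the epochs of $D$.
\item Let $\widetilde W_k^{(i)}$ be $\lambda^{(i)}I$ plus the matrix p-sums of $\mathcal D(k)$, and let $\tilde b_k^{(i)}$ be the sum of the vector p-sums of $\mathcal D(k)$. Put $\hat\theta_k^{(i)}=(\widetilde W_k^{(i)})^{-1}\tilde b_k^{(i)}$ for $i=1,2$, or $0$ if the matrix is singular.
\item Let $H'$ be the symmetric part of $\widetilde W_k^{(0)}$. If $H_l\preceq3H'$ for all $l\le k$, put $H_{k+1}=H'$. Otherwise put $H_{k+1}=H_k$. Start epoch $k+1$.
\end{enumerate}
\end{algo}

On every input, the last step guarantees
\begin{equation}\label{eq:mono}
0\prec S_l^{(i)}\preceq3S_k^{(i)}\qquad\text{for all }l\le k .
\end{equation}

\subsection{Bounds on Exploration and Error}

Fix an instance with at most $T$ users and train the predictor on all of them. Let $f_t$ be the result of \textsc{Predict}$(X_t)$ just before round $t$. Let $W_k^{(i)}$ be $\lambda^{(i)}I$ plus all $\Delta W_t^{(i)}$ from epochs $1,\dots,k$. These matrices increase with $k$, and $W_k^{(1)}\preceq W_k^{(2)}$.

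Let $\mathcal F$ consist of the Laplace variables and the matrices $G^{(0)}_D$. It determines the epochs, the matrices $H_k$ and $W_k^{(i)}$, and all designs. It is independent of the exploration coins, the rewards and the remaining noise.

Call $\mathcal F$ \emph{good} if all its Laplace variables have absolute value at most $n/8$ and all its matrices are tame. For large $C_0$ this fails with probability at most $(2T+1)e^{-10L}+2Te^{-8L}$.

\begin{lemma}\label{lem:epochs}
If $\mathcal F$ is good, then
\begin{enumerate}
\item[(a)] $\frac12W^{(1)}_{k-1}\preceq H_k\preceq\frac32W_{k-1}^{(1)}$ and $S_k^{(i)}\preceq3W_{k-1}^{(i)}$ for all $k$ and $i$;
\item[(b)] every epoch has mass at most $2n$, there are $O(dL)$ epochs, and $\sum_tp_t=O(ndL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second claim of (a) follows from the first, because $W^{(2)}_{k-1}$ dominates both $I$ and $W^{(1)}_{k-1}$. The first holds for $k=1$. Assume it up to $k$, and write $W=W_k^{(1)}$. By monotonicity, $\bar S^{(0)}_D\preceq S^{(0)}_D\preceq\frac32W$ for all $D\in\mathcal D(k)$. The noise $N=\widetilde W_k^{(0)}-W$ therefore satisfies
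\[
\|W^{-1/2}NW^{-1/2}\|\le\tfrac32L\sigma\cdot6\sqrt{dL}<\tfrac12 .
\]
So $\frac12W\preceq H'\preceq\frac32W$. Moreover $H_l\preceq\frac32W\preceq3H'$ for all $l\le k$, and thus $H_{k+1}=H'$.

For (b), the noise in a threshold test is at most $n/4$ in total, and $p_t\le1$. Hence every epoch has mass at most $2n$, and every completed epoch has mass at least $n/2$. By Lemma~\ref{lem:design}(a), $\tr(H_k^{-1}(W_k^{(1)}-W_{k-1}^{(1)}))$ is the mass of epoch $k$ divided by $n$. For a completed epoch, part (a) and the inequality $\det(I+P)\ge1+\tr P$ for $P\succeq0$ now give
\[
\det W_k^{(1)}\ge\tfrac54\det W^{(1)}_{k-1}.
\]
On the other hand, $\tr\Delta W_t^{(1)}\le1/(ns)\le1$, so $\gamma^2I\preceq W_k^{(1)}\preceq(T+1)I$. There are therefore $O(d\log(T/\gamma))=O(dL)$ epochs.
\end{proof}

Define the noiseless targets $\bar\theta_k^{(i)}=\theta-\lambda^{(i)}(W_k^{(i)})^{-1}\theta$, which have norm at most $1$. Let $\mathcal T$ be the event that all matrices $G^{(1)}_D$ and $G^{(2)}_D$ are tame.

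\begin{lemma}\label{lem:noise}
There is an absolute constant $C$ with the following property. Condition on a good $\mathcal F$. Fix $i\in\{1,2\}$, $k\ge0$, $w\in\mathbb R^d$ and $1\le\tau\le n$. With probability at least $1-(2L+4)e^{-\tau}$, either $\mathcal T$ fails or
\[
|\ip w{\hat\theta_k^{(i)}-\bar\theta_k^{(i)}}|\le C\nu\sqrt\tau\,\|w\|_{(W_k^{(i)})^{-1}} .
\]
\end{lemma}

\begin{proof}
For $k=0$ both vectors are zero. Otherwise drop the indices $i,k$ and scale so that $\|w\|_{W^{-1}}=1$. Write $\widetilde W=W+N$ and $\tilde b=\sum_t\E\,\Delta b_t+\xi+\zeta$, where $\xi=\sum_t(\Delta b_t-\E\,\Delta b_t)$ and $\zeta$ is the Gaussian noise. Since $\E\,\Delta b_t=\Delta W_t\,\theta$, we have $\sum_t\E\,\Delta b_t=W\bar\theta$, and so
\[
\hat\theta-\bar\theta=(W+N)^{-1}(\xi+\zeta-N\bar\theta).
\]
All shapes $S$ that occur up to epoch $k$ satisfy $\bar S\preceq S\preceq3W$. On $\mathcal T$ it follows that
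\begin{equation}\label{eq:pert}
\|W^{-1/2}NW^{-1/2}\|\le3L\sigma\cdot6\sqrt{dL}<0.02 .
\end{equation}

\textbf{Vector noise.} Condition on the Gaussian matrices and put $w'=(W+N)^{-\top}w$, so that $\|w'\|_W\le2$. The variable $\ip{w'}\zeta$ is Gaussian with variance at most $12\nu^2$.

The variable $\ip{w'}\xi$ is a sum of independent centered terms. By Lemma~\ref{lem:design}(b) and~\eqref{eq:par}, its variance is at most $\frac2{ns}\|w'\|_W^2\le8\nu^2$. Each term is bounded by $14/(n\sqrt s)\le14\nu/\sqrt n$. As $\tau\le n$, Bernstein's inequality and the Gaussian tail bound give $|\ip{w'}{\xi+\zeta}|=O(\nu\sqrt\tau)$ except with probability $4e^{-\tau}$.

\textbf{Matrix noise.} It remains to bound $\ip w\eta$ for $\eta=(W+N)^{-1}N\bar\theta$. For $D\in\mathcal D(k)$ write $\bar S_D^{1/2}\bar\theta=c_Dv_D$ with a unit vector $v_D$ and $0\le c_D\le1$. Let $a_D=\sigma S_D^{1/2}G_Dv_D$. Let $N^\perp$ be obtained from $N$ by replacing each $G_D$ with $G_D(I-v_Dv_D^\top)$. These matrices are independent of the vectors $a_D$, and they are tame on $\mathcal T$. We have
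\[
N=N^\perp+\sum_Da_Dv_D^\top\bar S_D^{1/2},\qquad N\bar\theta=\sum_Dc_Da_D ,
\]
and hence
\[
(W+N^\perp)\,\eta=\sum_D\bigl(c_D-v_D^\top\bar S_D^{1/2}\eta\bigr)a_D .
\]
On $\mathcal T$, $\|\eta\|_W\le2\|N\bar\theta\|_{W^{-1}}\le2\sqrt3\,L\sigma\cdot6\sqrt{dL}<0.03$. Each coefficient in the last sum thus has absolute value at most $2$, and
\[
|\ip w\eta|\le2\sum_D|w^\top(W+N^\perp)^{-1}a_D| .
\]
Condition on tame values of the matrices $G_D(I-v_Dv_D^\top)$. Then $N^\perp$ satisfies~\eqref{eq:pert}, and each $w^\top(W+N^\perp)^{-1}a_D$ is a centered Gaussian with standard deviation at most $4\sigma$. Except with probability $2Le^{-\tau}$, the sum is $O(L\sigma\sqrt\tau)$. Finally, $L\sigma\le d^{-1/2}\le\nu$.
\end{proof}

\begin{lemma}\label{lem:pred}
There is an absolute constant $C_1\ge1$ such that the following holds for $\beta=C_1\sqrt L$. Call round $t$ \emph{inaccurate} if $|f_t(x)-\ip\theta x|>\beta\gamma$ for some $x\in X_t$. The expected number of exploring rounds and the expected number of inaccurate rounds are both $O(ndL)$.
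\end{lemma}

\begin{proof}
Condition on a good $\mathcal F$. The first claim is Lemma~\ref{lem:epochs}(b). Call a round \emph{full} if $|\mu_t|\ge r$. Then $p_t=1$, so there are $O(ndL)$ full rounds.

Consider a round $t$ that is not full, so that $m_t=r$. Let $k$ be its epoch, and put $\eta^{(i)}=\hat\theta^{(i)}_{k-1}-\bar\theta^{(i)}_{k-1}$ and $v_k=(W^{(2)}_{k-1})^{-1}\theta$. For $x\in X_t$,
\begin{equation}\label{eq:err}
f_t(x)-\ip\theta x=\sum_{i=1,2}\ip{z^{(i)}(x)}{\eta^{(i)}}-\gamma^2\ip{z^{(1)}(x)}{(W^{(1)}_{k-1})^{-1}\theta}-\ip{z^{(2)}(x)}{v_k}.
\end{equation}
By Lemma~\ref{lem:epochs}(a), we may replace $W_{k-1}^{(i)}$ by $S_k^{(i)}$ in the bound of Lemma~\ref{lem:noise} at the cost of a factor $\sqrt3$.

\textbf{Noise.} If $r\ge\ell$, then $\nu=\gamma/\sqrt\ell$. Lemma~\ref{lem:noise} with $\tau=\ell$ and $w=z^{(i)}(x)$ bounds the sum in~\eqref{eq:err} by $O(\gamma)$.

If $r<\ell$, then $\nu=\gamma/\sqrt r$. With $\tau=\ell$ and $w=z^\circ(x)$ we get $|\ip{z^\circ(x)}{\eta^{(1)}}|=O(\nu\sqrt{\ell s})=O(\gamma)$. Next write $A_t^{(i)}=\sum_{l=1}^dw_lw_l^\top$ and apply Lemma~\ref{lem:noise} to each $w_l$ with $\tau=10L$. This yields
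\[
\|\eta^{(i)}\|^2_{A_t^{(i)}}=O(\nu^2L)\cdot\tr\bigl((S_k^{(i)})^{-1}A_t^{(i)}\bigr)=O(\nu^2Lr)=O(\gamma^2L).
\]
By Lemma~\ref{lem:design}(c), the sum in~\eqref{eq:err} is $O(\gamma\sqrt L)$ for all $x\in X_t$.

In either case we used Lemma~\ref{lem:noise} at most $2KT$ times with $\tau=\ell$ and at most $2dT$ times with $\tau=10L$. The total failure probability, including that of $\mathcal F$ and $\mathcal T$, is $O(1/T)$. Failures therefore add $O(1)$ to each expectation.

\textbf{Bias.} Since $W^{(1)}_{k-1}\succeq\gamma^2I$, Cauchy--Schwarz bounds the second term of~\eqref{eq:err} by $3\sqrt3\,\gamma$. The last term is at most $4\|v_k\|_{A_t^{(2)}}$ in absolute value. Let $P_k=W_k^{(2)}-W_{k-1}^{(2)}$. Lemmas~\ref{lem:design}(a) and~\ref{lem:epochs} give $\tr((W_{k-1}^{(2)})^{-1}P_k)\le12$. We have $I-(I+P)^{-1}\succeq P/13$ whenever $0\preceq P\preceq12I$, and so
\[
\theta^\top(W_{k-1}^{(2)})^{-1}\theta-\theta^\top(W_k^{(2)})^{-1}\theta\ \ge\ \tfrac1{13}\,v_k^\top P_kv_k .
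\]
Summed over $k$, the left side telescopes to at most $1$. A round that is not full contributes $\|v_k\|^2_{A_t^{(2)}}/(nr)$ to $v_k^\top P_kv_k$. Hence $\|v_k\|_{A_t^{(2)}}>\gamma$ in at most $13nr/\gamma^2=13nd$ such rounds. All other rounds that are not full are accurate if $C_1$ is large enough.
\end{proof}

\section{Upper Bound for Joint Privacy}\label{sec:upper}

If $K>(3T)^d$, each user first replaces $X_t$ by a $1/T$-net of $X_t$ with at most $(3T)^d$ points. This adds at most $1$ to the regret. We may thus assume that $K$ is finite and $\ell=O(\kappa L)$.

\begin{algo}[Bandit algorithm]\label{alg:main}
Let $J=\lceil\log_2T\rceil$ and $\gamma_j=2^{-j}$. For each \emph{level} $j=1,\dots,J$, run an independent predictor with accuracy $\gamma_j$. In round $t$:
\begin{enumerate}
\item Put $X_t^1=X_t$. For $j=1,\dots,J$, obtain $f_t^j$ from \textsc{Predict}$(X_t^j)$ at level $j$, and put
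\[
X_t^{j+1}=\bigl\{x\in X_t^j:\ f_t^j(x)\ge\max_{x'\in X_t^j}f_t^j(x')-2\beta\gamma_j\bigr\}.
\]
\item Draw $j_t\in\{1,\dots,J\}$ uniformly, and call \textsc{Train}$(X_t^{j_t})$ at level $j_t$.
\item If that call passes, play the first element of $X_t^{J+1}$ and discard the reward.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:main} is $(\eps,\delta)$-jointly private and has regret
\[
O\bigl(L^4\sqrt{\kappa dT}+L^7d/\eps\bigr).
\]
\end{theorem}

\begin{proof}
\textbf{\textsf{Regret.}} Condition on the sequence $(j_t)$ and on all noise, coins and reward tables used by the levels below $j$. This fixes every set $X_t^j$. It leaves the noise, coins and reward tables of level $j$ independent. So Lemma~\ref{lem:pred} applies to the rounds with $j_t=j$. It bounds the expected number of exploring or inaccurate ones among them by
\[
N_j=\min\{T,O(n_jdL)\},
\]
where $n_j$ is the parameter $n$ of level $j$.

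Now drop the conditioning. Whether level $j$ is inaccurate on $X_t^j$ is decided before $j_t$ is drawn. Level $j$ is therefore inaccurate in at most $JN_j$ of all $T$ rounds in expectation.

In round $t$, let $j^*$ be the first inaccurate level, or $J+1$ if there is none. We claim that for $j\le j^*$ the set $X_t^j$ contains a best action and all its actions have gap at most $8\beta\gamma_j$. This is clear for $j=1$. An accurate level $j$ keeps the best actions and keeps only actions of gap at most $4\beta\gamma_j=8\beta\gamma_{j+1}$, which proves the claim.

The played action lies in $X_t^{j_t}$ if the round explores, and in $X_t^{J+1}$ otherwise. Its gap is thus at most $8\beta\gamma_{j^*}$, plus $8\beta\gamma_{j_t}$ if the round explores. Hence the regret is at most
\[
1+8\beta\Bigl(T\gamma_{J+1}+(J+1)\sum_{j=1}^J\gamma_jN_j\Bigr).
\]
We have $\gamma_jN_j=O(\sqrt{\ell dLT}+L^4d/\eps)$. Since $J\le L$ and $\ell=O(\kappa L)$, the bound follows.

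\textbf{\textsf{Privacy.}} Consider two inputs that differ in user $t$. Fix the sequence $(j_u)$ and the exploration coins of all other users. These do not depend on the input. The \emph{transcript} of a level consists of its epoch boundaries and its p-sums. Every action $x_u$ with $u\ne t$ is a function of the transcripts and of the data and coins of user $u$. It suffices to show that the transcripts are $(\eps,\delta)$-close.

Let $j=j_t$. The levels below $j$ do not use user $t$, so we fix their transcripts. This fixes the sets $X_u^j$. The levels above $j$ depend on user $t$ only through the transcript of level $j$, so they are post-processing. It remains to treat level $j$, whose transcript we split into two parts.

\emph{Boundaries and matrix p-sums.} This part depends neither on rewards and exploration coins nor on the vector p-sums. Fix a possible value of it, and let $k$ be the epoch containing $t$. The value determines all matrices $H_l$, so all other users contribute the same under both inputs. In the likelihood ratio, only two kinds of factors differ from $1$. One comes from the threshold test of epoch $k$, and Lemma~\ref{lem:svt} bounds it by $e^{\eps/4}$. The others come from the at most $3L$ matrix p-sums containing epoch $k$.

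Take such a p-sum $D$, and write $S=S_k^{(i)}$ and $A=A_t^{(i)}$. We use $\bar S_D^{-1}=S_D^{-1}+I$ and then~\eqref{eq:mono} to get
\begin{align*}
\|S_D^{-1/2}A\bar S_D^{-1/2}\|_F^2&=\|S_D^{-1/2}AS_D^{-1/2}\|_F^2+\|S_D^{-1/2}A\|_F^2\\
&\le9\|S^{-1/2}AS^{-1/2}\|_F^2+3\|S^{-1/2}A\|_F^2\ \le\ 48|\mu_t| .
\end{align*}
In the last step, the first squared norm is at most $4|\mu_t|$ by Lemma~\ref{lem:design}(a). The second is at most $4|\mu_t|$ by~\eqref{eq:bessel}, applied to the $d$ coordinate functions of $x$.

Note that $\sqrt{|\mu_t|}/m_t\le1/\sqrt r$. After we rescale the noise to be standard, the two inputs give means at distance at most $14/(n\sigma\sqrt r)=O(L^{3/2}/(n\gamma))$. Over all $3L$ p-sums, \eqref{eq:gauss} applies with $\Gamma=O(L^2/(n\gamma))=O(\eps/(C_0L))$. For large $C_0$, this part is therefore $(\eps/2,e^{-L})$-close.

\emph{Vector p-sums.} Condition on the first part. All shapes are now fixed, and the exploration coin of user $t$ is still independent. Multiply each vector p-sum by $\sqrt L\,\nu^{-1}S_D^{-1/2}$ and concatenate the results. We obtain $c+Z+g$, where $c$ is the same under both inputs and $g$ is standard Gaussian. The vector $Z$ consists of at most $2L$ nonzero rescaled copies of $\Delta b_t^{(1)}$ and $\Delta b_t^{(2)}$. By~\eqref{eq:mono} and Lemma~\ref{lem:design}(b),
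\begin{equation}\label{eq:Z}
\|Z\|\le\frac{5L}{\nu n\sqrt s}=\frac{5L\sqrt\ell}{n\gamma}=:\rho_2 .
\end{equation}
For every reward table, \eqref{eq:bessel} gives $\|\E\,\Delta b^{(i)}_t\|_{(S_k^{(i)})^{-1}}\le2/(n\sqrt r)$, where the expectation is over the coin. Since $\nu\sqrt r\ge\gamma$, it follows that
\[
\|\E Z\|\le\frac{5L}{n\gamma}=:\rho_1 .
\]
From $n\ge\ell/\gamma^2$ we get $\rho_2^2\le25L^2/n$. From $n\ge C_0L^3/(\gamma\eps)$ we then get $\rho_1\sqrt{2L}+31\rho_2^2L\le\eps/4$ for large $C_0$. By Lemma~\ref{lem:mix}, under each input $c+Z+g$ is $(\eps/4,2e^{-L})$-close to $c+g$. The two outputs are thus $(\eps/2,6e^{-L})$-close.

Composing the two parts gives $(\eps,7e^{-L})$, and $7e^{-L}\le\delta$.
\end{proof}

\section{Lower Bounds for Joint Privacy}

Bounds of the following form are known~\cite{HZZ,LWZ}. We include short proofs for our normalization.

For $1\le q\le d$, a \emph{block instance} uses $B=\lfloor d/q\rfloor\ge d/(2q)$ disjoint groups of $q$ coordinates. The groups are presented one after another, for $T_0$ rounds each. The action set is $\{\pm1/\sqrt q\}^q$ on the current group, with zeros elsewhere. Rewards are in $\{\pm1\}$. Any remaining rounds have the action set $\{0\}$.

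\begin{theorem}\label{thm:lower}
If $T\ge d^2$, every algorithm has regret $\Omega(\sqrt{\kappa dT})$ on some instance. If $T\ge d+d^{3/2}/\eps$, every $(\eps,\delta)$-jointly private algorithm has regret $\Omega(d/(\eps+\delta))$ on some instance with $K=2$.
\end{theorem}

\begin{proof}
For the first claim take $q=\kappa$ and $T_0=\lfloor T/B\rfloor$. Let the used coordinates of $\theta$ be independent and uniform in $\{\pm a\}$, where $a=\frac14\sqrt{\kappa/T_0}$. Then $\|\theta\|^2\le d^2/(8T)\le1/4$. Flipping one sign changes the law of the history up to the end of its block by a Kullback--Leibler divergence of at most $T_0\cdot\frac43\cdot4a^2/\kappa=\frac13$. By Pinsker's inequality, each coordinate of each action in the block has the wrong sign with probability at least $1/4$. The regret is at least $BT_0a\sqrt\kappa/2\ge\sqrt{\kappa dT}/16$.

For the second claim take $q=1$, $T_0=\lceil\sqrt d/(4(\eps+\delta))\rceil$ and $\theta$ uniform in $\{\pm d^{-1/2}\}^d$. In block $i$ let $y_t(\pm e_i)=\pm\chi_t$, where $\chi_t\in\{\pm1\}$ has mean $\theta_i$. Flipping $\theta_i$ changes the law of each $\chi_u$ in the block by $d^{-1/2}$ in total variation. By privacy, the value of one $\chi_u$ with $u<t$ changes $\Pr[x_t=e_i]$ by at most $2\eps+\delta$. Changing the laws one at a time shows that flipping $\theta_i$ changes this probability by at most $(T_0-1)d^{-1/2}(2\eps+\delta)\le1/2$. So each action is wrong with probability at least $1/4$, and the regret is at least $T_0\sqrt d/2$.
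\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove Theorem~\ref{thm:intro1}.

\section{Bounds for Strong Privacy}

We now show that observing the user's own action costs a factor $\sqrt\kappa$ in the privacy term. The difficulty in the lower bound is that the algorithm chooses its actions adaptively and may concentrate them on a few directions. We remove these directions by a projection that depends on the actions.

\begin{theorem}\label{thm:strong}
There is an $(\eps,\delta)$-strongly private algorithm with regret $\tO(\sqrt{\kappa dT}+\sqrt\kappa\,d/\eps)$. If $T\ge d^2+d^{3/2}/\eps$ and $\delta\le\eps^2$, every $(\eps,\delta)$-strongly private algorithm has regret $\Omega(\sqrt{\kappa dT}+\sqrt\kappa\,d/\eps)$ on some instance.
\end{theorem}

\begin{proof}
\textbf{\textsf{Upper bound.}} Run Algorithm~\ref{alg:main} with $n=\ell/\gamma^2+C_0L^3\sqrt\ell/(\gamma\eps)$. The preceding proofs use only lower bounds on $n$. So the algorithm remains jointly private, and only the second term of the regret grows, by a factor $\sqrt\ell$.

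If two inputs differ only in the table of user $t$, fix this user's coin as well. Then $Z$ is deterministic. By~\eqref{eq:Z}, Lemma~\ref{lem:mix} applies with $\rho_1=\rho_2\le5\eps/(C_0L^2)$, so the transcripts are $(\eps,\delta)$-close. Under both inputs, all actions including $x_t$ are now the same function of the transcripts.

\textbf{\textsf{Lower bound.}} By Theorem~\ref{thm:lower}, it suffices to prove the term $\sqrt\kappa\,d/\eps$. We may assume $\kappa\sqrt d/\eps\ge36$, since otherwise this term is $O(\sqrt{\kappa dT})$. Take a block instance with
\[
q=\kappa,\qquad a=\frac1{2\sqrt d},\qquad T_0=\Bigl\lfloor\frac\kappa{72\eps a}\Bigr\rfloor .
\]
It fits into $T$ rounds. Let the used coordinates of $\theta/a$ be independent with density $\frac{15}{16}(1-u^2)^2$ on $[-1,1]$. This density has second moment $1/7$, first absolute moment $5/16$ and Fisher information $10$. All mean rewards lie in $[-1/2,1/2]$.

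Fix a block. Earlier blocks are independent of its coordinates, so we treat them as internal randomness of the algorithm. From now on $\theta\in\mathbb R^\kappa$ denotes these coordinates, $\pi$ is their prior density, and $o=(x_1,\dots,x_{T_0})$ is the sequence of actions in the block. For $y\in\{\pm1\}^{T_0}$, let $h(o\mid y)$ be the probability of $o$ when each table $t$ is the constant $y_t$. The algorithm sees only the rewards of played actions, so the law of $o$ is
\[
P_\theta(o)=\sum_yh(o\mid y)\prod_t\frac{1+y_t\ip\theta{x_t}}2 .
\]
Let $P^+_t$ and $P^-_t$ be the laws of $o$ when table $t$ alone is replaced by the constant $+1$ or $-1$. Then $P_\theta\ge(P_t^++P_t^-)/4$, and
\[
\nabla_\theta\ln P_\theta(o)=\sum_tc_tx_t,\qquad c_t=\frac{P_t^+(o)-P_t^-(o)}{2P_\theta(o)} .
\]
By strong privacy, $P_t^+$ and $P_t^-$ are $(\eps,\delta)$-close. Hence $|P_t^+-P_t^-|\le\eps(P_t^++P_t^-)+R_t$ for a function $0\le R_t\le P_t^++P_t^-$ of total mass at most $2\delta$. It follows that
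\[
\E\,c_t^2\le\sum_o\frac{(P_t^+(o)-P_t^-(o))^2}{P_t^+(o)+P_t^-(o)}\le4\eps^2+4\delta\le8\eps^2 .
\]

The matrix $\sum_tx_tx_t^\top$ has trace $T_0$. Let $\Pi=\Pi(o)$ project onto its eigenvectors with eigenvalue at most $25T_0/\kappa$. Then $\tr\Pi\ge0.96\kappa$, and
\[
\E\|\Pi\,\nabla_\theta\ln P_\theta(o)\|^2\le\frac{25T_0}\kappa\sum_t\E\,c_t^2\le\frac{200\eps^2T_0^2}\kappa\le\frac{0.04\kappa}{a^2}.
\]
Let $\hat\theta=\E[\theta\mid o]$. For each fixed $o$, the function $\pi(\theta)P_\theta(o)$ vanishes on the boundary of $[-a,a]^\kappa$. Integration by parts in $\theta$ and Cauchy--Schwarz give
\begin{align*}
0.96\kappa\le\E\tr\Pi&=-\E\,\ip{\Pi(\theta-\hat\theta)}{\nabla\ln\pi(\theta)+\nabla_\theta\ln P_\theta(o)}\\
&\le\bigl(\E\|\theta-\hat\theta\|^2\bigr)^{1/2}\,(\sqrt{10}+0.2)\,\frac{\sqrt\kappa}a .
\end{align*}
Thus $\E\|\theta-\hat\theta\|^2\ge0.081\,\kappa a^2$, and
\[
\E\|\hat\theta\|^2=\E\|\theta\|^2-\E\|\theta-\hat\theta\|^2\le\bigl(\tfrac17-0.081\bigr)\kappa a^2\le\kappa a^2/16 .
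\]
Each round of the block therefore earns $\E\ip\theta{x_t}=\E\ip{\hat\theta}{x_t}\le a\sqrt\kappa/4$. The best action earns $\E\|\theta\|_1/\sqrt\kappa=\frac5{16}a\sqrt\kappa$. Summing over all blocks, the regret is at least $BT_0a\sqrt\kappa/16=\Omega(\sqrt\kappa\,d/\eps)$.
\end{proof}

\end{document}
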